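\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
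\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Francia flips and Koszul complexes]{Francia flips, Koszul complexes and perverse point sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Schemes and stacks are of finite type over $\CC$, and points are $\CC$-points.

\subsection{Francia flips as moduli of perverse point sheaves}
Bridgeland \cite{Br} obtained the flop of a smooth threefold as a moduli space of certain complexes, the \emph{perverse point sheaves}, and Chen \cite{Chen} extended this to terminal Gorenstein threefolds. Abramovich and Chen \cite{AC} carried the idea over to the Francia flips.

Let $\bar f\colon X\to Y$ be a flipping contraction of quasi-projective threefolds which is locally of Francia type, and let $f^+\colon X^+\to Y$ be its flip. Let $\pi\colon\cX\to X$ be the canonical covering stack, and put $f=\bar f\pi$. In \cite{AC} perverse point sheaves of perversity $(-1,0)$ are defined on $\cX$; the definitions are recalled in Sections \ref{Sec:model} and \ref{Sec:def}. The main result is:

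\begin{theorem}[Abramovich--Chen, \cite{AC}, Theorems 1.4.1 and 1.4.2]\label{Th:AC}
Perverse point sheaves on $\cX/Y$ have a separated fine moduli space $M(\cX/Y)$. Its distinguished component $W$ is projective and birational over $Y$. Moreover $W$ is smooth, the universal object induces a fully faithful functor $D^b(W)\to D^b(\cX)$, and $W\simeq X^+$.
\end{theorem}

\subsection{A direct proof}
We prove this by listing the perverse point sheaves. Let
$$Z=(X^+\times_Y\cX)_{\rm red},$$
with projections $p\colon Z\to\cX$ and $q\colon Z\to X^+$.

\begin{theorem}\label{Th:main}
\begin{enumerate}
\item The transform $\Phi=\bR p_*\bL q^*\colon D^b(X^+)\to D^b(\cX)$ with kernel $\cO_Z$ is fully faithful.
\item The moduli functor of perverse point sheaves on $\cX/Y$ is represented, over $Y$, by $X^+$, with universal object $\cO_Z$.
\end{enumerate}
\end{theorem}

The variety $X^+$ is smooth, and projective and birational over $Y$, so this contains Theorem \ref{Th:AC}. It also shows that $M(\cX/Y)=W$ as schemes, which is not asserted in \cite{AC}.

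The idea is as follows. Near a flipping curve of index $n$, the stack $\cX$ has homogeneous coordinates $a,b,c,d$ of degrees $1,n,-1,-1$. We show that a complex $E$ is perverse exactly when $\RHom(\cO(i),E)$ lies in degree $0$ for $0\le i\le n$. For a perverse point sheaf these spaces are lines. Therefore the surjection $\cO\to E$ is killed by some linear form in $c,d$, say by $d$. It then extends to a map from the Koszul complex of $(ac,\,bc^n,\,d)$ to $E$, which is an isomorphism by a count of dimensions. The same three equations cut out a point $w$ of $X^+$, and $E=\Phi(\cO_w)$.

\subsection{Comparison with earlier work}
The proof in \cite{AC} is the only one we know. It first constructs $M(\cX/Y)$ as an algebraic space, using a study of perverse ideal sheaves and Artin's representability theory. Projectivity comes from a comparison with Bridgeland's moduli space for $X/Y$, which rests on the companion paper \cite{AC2}. Smoothness and full faithfulness come from an analysis of $-\otimes\omega_\cX$, Serre duality and the intersection theorem, as in \cite{BKR}. None of these steps is needed here, and no moduli space or derived equivalence is taken from the literature.

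Several of our ingredients are due to others. The family $\cO_Z$ is that of \cite{AC}, and Lemma \ref{Lem:FT} is a variant of Lemma 3.3.1 there. Part (1) of Theorem \ref{Th:main} is a case of the theorem of Kawamata \cite[\S5]{Ka}, which extends one of Bondal and Orlov \cite{BO}. Our proof of it follows Kawamata in testing on line bundles in toric coordinates, but needs no duality. Detecting perversity by a vector bundle is Van den Bergh's idea \cite{VdB}, and Proposition \ref{Prop:test} is an analogue for $\cX$ of his result for schemes. The use of consecutive twists $\cO(i)$ goes back to Beilinson \cite{Be}, and is familiar from the ``windows'' of \cite{Se}. Finally, Karmazyn \cite{Kar}, building on work of Sekiya and Yamaura, showed that a tilting equivalence which matches the points of two moduli functors also matches their families. Section \ref{Sec:families} applies the same principle to the embedding $\Phi$.

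As in \cite{AC}, the proof starts from $X^+$, so it is not an existence proof for flips. We do not discuss the separate statement on flops in \cite[Proposition 1.3.1]{AC}.

\subsection{Conventions}
We write $D$ and $D^b$ for the derived and bounded derived categories with coherent cohomology, and $\cH^j$ for cohomology sheaves. The functor $\pi_*$ is exact. The projection formula and Tor-independent base change hold for our Deligne--Mumford stacks as they do for schemes \cite[\S4]{HR}.

\section{Francia contractions and the Fourier--Mukai transform}

\subsection{Local coordinates}\label{Sec:model}
Grade $R=\CC[a,b,c,d]$ by
$$\deg(a,b,c,d)=(1,n,-1,-1).$$
The Francia flip of index $n\ge2$ is $X_n\to Y_n\leftarrow X_n^+$, where
$$X_n=\{(a,b)\neq0\}/\GG_m,\qquad Y_n=\Spec R_0,\qquad X_n^+=\{(c,d)\ne0\}/\GG_m .$$
This agrees with \cite[\S3.1]{AC}. Indeed, for $n=1$ these are the two small resolutions of the cone $xy=uv$, with $(x,y,u,v)=(bc,ad,bd,ac)$. The action $(\zeta x,y,\zeta u,v)$ of $\bmu_n$ is induced by $b\mapsto\zeta b$, and taking the quotient replaces $b$ by $b^n$.

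Put $\cX_n=[\{(a,b)\ne0\}/\GG_m]$. On both $\cX_n$ and $X_n^+$ we write $\cO(k)$ for the line bundle given by the graded module $R(k)$. The stack $\cX_n$ is smooth, with canonical bundle $\cO(1-n)$. Its only stacky point is $a=c=d=0$, and the stabilizer $\bmu_n$ acts faithfully on the fiber of $\cO(1-n)$ there. So $\cX_n$ is the canonical covering stack of $X_n$. Its exceptional curve is $C=\{c=d=0\}$.

The variety $X_n^+$ is covered by
$$\{c\ne0\}=\Spec\CC[ac,\,bc^n,\,d/c]$$
and the similar set $\{d\ne0\}$. So it is smooth, $[c:d]$ embeds it as a closed subvariety of $\PP^1\times Y_n$, and $\cO(-1)$ is ample and globally generated on it.

That $\bar f$ is \emph{locally of Francia type} means that it is \'etale locally on $Y$ isomorphic to some $X_n\to Y_n$; the index may vary from point to point. An analytic local isomorphism gives the same notion. This is because pointed varieties with isomorphic complete local rings have a common \'etale neighborhood \cite[Corollary 2.6]{Ar}, and $X=\Proj_Y\bigoplus_{m\ge0}\cO_Y(-mK_Y)$ is determined by $Y$. The formation of $\cX$, of $X^+=\Proj_Y\bigoplus_{m\ge0}\cO_Y(mK_Y)$ and of $Z$ commutes with \'etale base change. Over the smooth locus of $Y$ they all coincide with $Y$.

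A \emph{chart} at a singular point $y\in Y$ is an affine common \'etale neighborhood of $(Y,y)$ and $(Y_n,0)$, whose marked point is the only point over $y$ and the only point over $0$. To work \emph{in a chart} is to replace $Y$ by such a neighborhood. Computations of cohomology over $Y_n$ remain valid there by flat base change.

In a chart, cohomology on $\cX$ is computed by the two-term \v Cech complex of the cover $\{a\ne0\}$, $\{b\ne0\}$. In particular it vanishes above degree $1$. On $\cX_n$ the groups $H^1(\cO(k))$ are spanned by monomials with negative exponents in $a,b$ and nonnegative exponents in $c,d$. These have degree less than $-n$, so
\begin{equation}\label{Eq:H1}
H^1(\cX,\cO(-n))=0 .
\end{equation}

\subsection{The graph of the flip}
In a chart, $X^+\times_Y\cX$ is closed in $\PP^1\times\cX$. Its points are those of $\PP^1\times C$ and of the graph of $[c:d]$ over $\cX\setminus C$. Thus $p\colon Z\to\cX$ is the blowing up of the exceptional curves. Let $D$ be its exceptional divisor. In a chart we have
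\begin{equation}\label{Eq:D}
q^*\cO(-1)=p^*\cO(-1)\otimes\cO(-D),
\end{equation}
since both sides are the pullback of $\cO_{\PP^1}(1)$.

\begin{lemma}\label{Lem:push}
We have $\bR p_*\cO(iD)=\cO_\cX$ and $\bR q_*\cO(iD)=\cO_{X^+}$ for $i=0,1$. In a chart of index $n$ the second equality holds for $0\le i\le n$.
\end{lemma}

{\bf Proof.} The statement about $p$ is the standard one for the blowing up of a smooth center of codimension two. For $q$ it suffices, by symmetry, to work over $\{c\ne0\}\subset X_n^+$. There $Z$ has homogeneous coordinates $a,b,c,\lambda$, with $d=\lambda c$ and $(a,b)\ne0$, and $D=\{c=0\}$. The \v Cech complex of $\cO(iD)$ is spanned by monomials
$$(ac)^j(bc^n)^k\lambda^m,\qquad j+nk\ge -i,\quad m\ge0 .$$
Those with $j,k\ge0$ span $H^0$, which is therefore $\CC[ac,bc^n,\lambda]$. Those with $j,k<0$ span $H^1$, and there are none when $i\le n$. \qed

\subsection{Full faithfulness}\label{Sec:ff}
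Define $\Psi\colon D^b(\cX)\to D^b(X^+)$ by
$$\Psi E=\bR q_*(\bL p^*E\otimes\cO(D)).$$
The counits $\bL p^*\bR p_*\to 1$ and $\bL q^*\bR q_*\to1$ give natural maps
\begin{align*}
\alpha_F&\colon\ \Psi\Phi F\longrightarrow \bR q_*(\bL q^*F\otimes\cO(D))=F,\\
\beta_E&\colon\ \Phi\Psi E\longrightarrow \bR p_*(\bL p^*E\otimes\cO(D))=E,
\end{align*}
where the equalities come from Lemma \ref{Lem:push} and the projection formula.

\begin{proposition}\label{Prop:ff}
For every $F\in D^b(X^+)$ the maps $\alpha_F$ and $\beta_{\Phi F}$ are isomorphisms. Consequently $\Phi$ is fully faithful.
\end{proposition}

{\bf Proof.} The first assertion is \'etale local on $Y$ and trivial over the smooth locus, so we work in a chart. By \eqref{Eq:D} and Lemma \ref{Lem:push},
\begin{equation}\label{Eq:lines}
\Phi\,\cO(i)=\cO(i),\qquad \Psi\,\cO(i)=\cO(i)\qquad\text{for } i=0,1 .
\end{equation}
So for $F=\cO$ and $F=\cO(1)$ the two maps are maps of line bundles. They are isomorphisms outside a curve, hence everywhere.

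It remains to note that $\cO$ and $\cO(1)$ generate $D^b(X^+)$ under shifts, cones and direct summands. The Koszul sequences
$$0\to\cO(k+1)\to\cO(k)^{2}\to\cO(k-1)\to0$$
of $(c,d)$ give all the $\cO(k)$. Since $\cO(-1)$ is ample, any coherent sheaf has a left resolution by sums of these. Since $X^+$ is smooth, the sheaf is a direct summand of a sufficiently long truncation of that resolution.

Thus $\Phi$ and $\Psi$ are inverse equivalences between $D^b(X^+)$ and the full subcategory of $D^b(\cX)$ on which $\beta$ is an isomorphism. \qed

\section{Perverse sheaves on the canonical covering stack}

\subsection{The perversity $(-1,0)$}\label{Sec:def}
Bridgeland's category $\Per(X/Y)$ consists of the complexes $P$ on $X$ such that $\cH^jP=0$ for $j\ne-1,0$, the sheaf $\bar f_*\cH^{-1}P$ vanishes, and $\bar f^*\bar f_*\cH^0P\to\cH^0P$ is surjective. For this form of the definition see \cite[Lemma 3.2]{Br} and \cite[\S3.1]{VdB}.

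Let $\cN\subset D(\cX)$ be the kernel of $\pi_*$, with its standard $t$-structure. In \cite[\S3.2]{AC} this is glued to Bridgeland's $t$-structure on $D(X)$. The heart is the following abelian category $\Per(\cX/Y)$.

\begin{definition}
An object $E\in D(\cX)$ is \emph{perverse} if
\begin{enumerate}
\item[(P.1)] $\pi_*E\in\Per(X/Y)$, and
\item[(P.2)] $\Hom(E,\cN^{>0})=0$ and $\Hom(\cN^{<0},E)=0$.
\end{enumerate}
A \emph{perverse point sheaf} is a quotient $E$ of $\cO_\cX$ in $\Per(\cX/Y)$ which is numerically equivalent to the structure sheaf of a point. This means that $E$ has proper support and $\chi(G,E)=\rk G$ for every vector bundle $G$ on $\cX$.
\end{definition}

The support condition is automatic for projective $Y$, a case to which \cite{AC} reduces by compactifying. A compactification with no new singular points is again of Francia type, so Theorem \ref{Th:main} covers that convention too.

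As in any heart, a map $e$ of perverse objects is surjective if and only if $\Cone(e)[-1]$ is perverse.

\subsection{A cohomological test for perversity}
Consider two conditions on a coherent sheaf $G$ on $\cX$:
\begin{enumerate}
\item[(F)] $f_*G=0$, and $G$ has no nonzero subsheaf with finite support;
\item[(T)] the map $\bar f^*\bar f_*\pi_*G\to\pi_*G$ is surjective.
\end{enumerate}

\begin{lemma}\label{Lem:FT}
An object $E$ is perverse if and only if $\cH^jE$ satisfies {\rm(F)} for $j\ne0$ and {\rm(T)} for $j\ne-1$. In that case $\cH^jE=0$ for $j\ne-1,0$.
\end{lemma}

{\bf Proof.} A sheaf killed by $\pi_*$ is supported at the finitely many stacky points. Conversely, if $f_*G=0$, then every subsheaf of $G$ with finite support is killed by $\pi_*$. So in (F) we may replace ``with finite support'' by ``killed by $\pi_*$''. In particular a sheaf satisfying both (F) and (T) is zero.

Both sides of the equivalence now imply (P.1), so assume it. Then $\tau_{>0}E$ and $\tau_{<-1}E$ lie in $\cN$, and (P.2), applied to the truncation maps, forces them to vanish. When they do vanish, the first half of (P.2) is automatic, and $\Hom(N,E)=\Hom(\cH^{-1}N,\cH^{-1}E)$ for $N\in\cN^{<0}$. So the second half says that $\cH^{-1}E$ has no nonzero subsheaf killed by $\pi_*$. \qed

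\medskip

Conditions (F) and (T) are \'etale local on $Y$. Hence so are perversity and surjectivity in $\Per(\cX/Y)$. Over the smooth locus of $Y$, perverse objects are just sheaves. In a chart of index $n$, put
$$V_i(E)=\RHom(\cO(i),E),\qquad 0\le i\le n .$$

\begin{proposition}\label{Prop:test}
In a chart, $E\in D^b(\cX)$ is perverse if and only if $V_0(E),\dots,V_n(E)$ are concentrated in degree $0$.
\end{proposition}

{\bf Proof.} We have exact sequences
$$0\to H^1\big((\cH^{j-1}E)(-i)\big)\to H^jV_i(E)\to H^0\big((\cH^jE)(-i)\big)\to0 .$$
By Lemma \ref{Lem:FT} it therefore suffices to prove, for a coherent sheaf $G$, that
\begin{align*}
\text{(F)}&\iff H^0(G(-i))=0\ \text{ for } 0\le i\le n,\\
\text{(T)}&\iff H^1(G(-i))=0\ \text{ for } 0\le i\le n.
\end{align*}

If (F) holds, then $G$ is supported on $C$, which meets $\{a=0\}$ in one point. So $a^i\colon G(-i)\to G$ is injective, and $H^0(G(-i))\subset H^0(G)=0$. Conversely, if $G'\subset G$ is nonzero with finite support, then some $G'(-i)$ with $0\le i\le n$ has a nonzero section, because these twists run through all characters of the stabilizer $\bmu_n$.

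For the second equivalence, note that $a\colon H^1(G(k))\to H^1(G(k+1))$ is surjective, since $a$ is invertible on the last term of the \v Cech complex. So the right side says only that $H^1(G(-n))=0$. Now $[a^n:b]$ defines a finite map $\phi\colon X\to\PP^1\times Y$, and the line bundle $L=\phi^*\cO_{\PP^1}(1)$ satisfies $\pi^*L=\cO(n)$. The condition becomes
$$H^1(X,\pi_*G\otimes L^{-1})=0 .$$
If $\pi_*G$ is globally generated, this holds by \eqref{Eq:H1} and right exactness of $H^1$. Conversely, a coherent sheaf $Q$ on $\PP^1\times Y$ with $H^1(Q(-1))=0$ is globally generated, by Castelnuovo--Mumford regularity \cite[\S1.8]{La}. Apply this to $Q=\phi_*\pi_*G$. As $\phi$ is finite, $\pi_*G$ is then globally generated too. \qed

\medskip

We record three consequences. First, taking $i=0$ shows that $\bR f_*$ is an exact functor from $\Per(\cX/Y)$ to sheaves on $Y$. Second, in a chart, a map $e$ of perverse objects is surjective if and only if all $V_i(e)$ are surjective. Third, $e$ is an isomorphism if all $V_i(e)$ are, since then every shift of its cone is perverse.

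\section{Perverse point sheaves and their moduli}

\subsection{Points of the flip}

\begin{lemma}\label{Lem:exist}
For $w\in X^+$ the object $\Phi\cO_w$ is a perverse point sheaf, and $\bR f_*\Phi\cO_w=\cO_{f^+(w)}$. If $f^+(w)$ is singular, then $V_i(\Phi\cO_w)\simeq\CC$ in a chart at $f^+(w)$.
\end{lemma}

{\bf Proof.} Lemma \ref{Lem:push} gives $\bR f_*\Phi=\bR f^+_*$ and $\Phi\cO=\cO$. For a vector bundle $G$ on $\cX$, the projection formula gives
\begin{equation}\label{Eq:adj}
\RHom(G,\Phi F)=\bR\Gamma\big(X^+,\,F\otimes^{\bL}\bR q_*p^*G^\vee\big).
\end{equation}
The perfect complex $\bR q_*p^*G^\vee$ has rank $\rk G$, as $q$ is birational. So $\chi(G,\Phi\cO_w)=\rk G$. The support of $\Phi\cO_w$ lies over $f^+(w)$ and is proper.

It remains to see that $\Phi$ takes $\cO\to\cO_w$ to a surjection of perverse objects. This is clear unless $f^+(w)$ is singular, and then we may check it in a chart. By \eqref{Eq:D} and Lemma \ref{Lem:push} we have $\bR q_*p^*\cO(-i)=\cO(-i)$ for $0\le i\le n$. So \eqref{Eq:adj} reads
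$$V_i(\Phi F)=\bR\Gamma(X^+,F(-i)).$$
Thus $V_i(\Phi\cO_w)\simeq\CC$, and $V_i(\Phi\cO)$ maps onto it because $\cO(-i)$ is globally generated on $X^+$. Now apply Proposition \ref{Prop:test}. \qed

\subsection{Classification of perverse point sheaves}

\begin{proposition}\label{Prop:class}
Every perverse point sheaf is isomorphic to $\Phi\cO_w$ for some $w\in X^+$.
\end{proposition}

{\bf Proof.} Let $E$ be a perverse point sheaf and $e\colon\cO\to E$ a surjection.

\emph{The support.} The sheaf $\bR f_*E$ is a quotient of $\cO_Y$ with proper support and Hilbert polynomial $1$. So it is $\cO_y$ for a point $y$. Over $Y\setminus\{y\}$ the map $e$ vanishes, being a section of $\bR f_*E$, and it is still surjective. Hence $E$ is supported over $y$. If $y$ is smooth we are done.

Otherwise we pass to a chart at $y$. This does not change $\RHom(E',E)$ for any $E'\in D^b(\cX)$, because $\bR f_*\bR\cH om(E',E)$ is supported at $y$. So it suffices to find the isomorphism in the chart, with $w$ over $y$.

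\emph{The dimensions.} Put $h(k)=\chi(\cO(k),E)$. The Koszul sequence
$$0\to\cO(k)\to\cO(k+1)\oplus\cO(k+n)\to\cO(k+n+1)\to0$$
of $(a,b)$ shows that $\delta=h(k+n)-h(k)$ is independent of $k$. The bundle $\cO(1-n)=\omega_\cX$ is defined globally, so $h(k)=1$ whenever $n-1$ divides $k$. Hence
$$(n-1)\delta=h(n(n-1))-h(0)=0,$$
and $h$ has period $n$. Since $n-1$ is prime to $n$, we get $h(k)=1$ for all $k$. By Proposition \ref{Prop:test}, $V_i(E)\simeq\CC$ for $0\le i\le n$.

\emph{The Koszul complex.} The elements $ec$ and $ed$ of the line $V_1(E)$ are linearly dependent. After a linear change of the coordinates $c,d$ we may assume $ed=0$. The functions $ac$ and $bc^n$ also kill $e\in V_0(E)=\cO_y$, because they vanish at $y$.

On $X^+$ the equations $ac=bc^n=d=0$ cut out a reduced point $w$ over $y$, the origin of $\{c\ne0\}$. So $\cO_w$ is resolved by their Koszul complex
$$\cO(1)\longrightarrow\cO\oplus\cO(1)^2\longrightarrow\cO^2\oplus\cO(1)\xrightarrow{\ (ac,\;bc^n,\;d)\ }\cO .$$
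By \eqref{Eq:lines}, $\Phi\cO_w$ is a complex $K$ on $\cX$ with the same terms. It has the same differentials too, as $\Phi$ is the identity outside the exceptional curves. For each term $K^j$ the complex $\RHom(K^j,E)$ lies in degree $0$. Therefore
$$\Hom(K,E)=\ker\big(\Hom(K^0,E)\to\Hom(K^{-1},E)\big).$$
We have just seen that $e$ lies in this kernel. So $e$ factors as $\cO\to K\xrightarrow{\theta}E$.

Each $V_i(\theta)$ is surjective, since $V_i(e)$ is. Its target is a line, and so is its source by Lemma \ref{Lem:exist}. Thus all $V_i(\theta)$ are isomorphisms, and so is $\theta$. \qed

\subsection{Proof of Theorem \ref{Th:main}}\label{Sec:families}
Part (1) is Proposition \ref{Prop:ff}.

For part (2), recall the functor $\cM$ of \cite[\S4.1]{AC}. A family over a scheme $S$ is an object $\cE\in D^b(S\times\cX)$ whose derived fibers $\cE_s$ are perverse point sheaves. The set $\cM(S)$ consists of families up to isomorphism and twisting by line bundles from $S$.

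Define $\Phi_S$, $\Psi_S$, $\alpha$ and $\beta$ as in Section \ref{Sec:ff}, using $1_S\times p$ and $1_S\times q$. The functors preserve $D^b$, since $p$ and $q$ are proper and of finite Tor-dimension. The products with $S$ are flat over $S$, so the functors and the maps $\alpha,\beta$ commute with derived base change in $S$. By Nakayama's lemma, a map in $D^b$ which is an isomorphism on all derived fibers over $S$ is an isomorphism. In particular $\alpha$ is an isomorphism over any $S$.

For $g\colon S\to X^+$ let $\cO_g$ be the structure sheaf of the graph of $g$. By Lemma \ref{Lem:exist}, the assignment $g\mapsto\Phi_S\cO_g$ is a natural map
$$\Hom(S,X^+)\longrightarrow\cM(S).$$
It takes the identity of $X^+$ to $\cO_Z$. It is injective, because $\Psi_S$ recovers $\cO_g$ up to a line bundle, and so recovers the graph.

To see that it is surjective, let $\cE$ be a family and put $\cF=\Psi_S\cE$. By Proposition \ref{Prop:class} each $\cE_s$ has the form $\Phi\cO_w$. By Proposition \ref{Prop:ff}, then, $\cF_s\simeq\cO_w$, and $\beta\colon\Phi_S\cF\to\cE$ is an isomorphism on each fiber. Hence $\cE\simeq\Phi_S\cF$.

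A bounded complex on $S\times X^+$ whose derived fibers are sheaves is a sheaf flat over $S$ \cite[Lemma 4.3]{Br1}. The fibers of $\cF$ have length one, so $\cF$ is locally cyclic by Nakayama's lemma. It is thus a line bundle on its scheme-theoretic support $\Gamma$. The map $\Gamma\to S$ is flat, and each of its fibers is a single reduced point. So it is \'etale and bijective, hence an isomorphism. Therefore $\Gamma$ is the graph of a morphism $g$, and $\cE$ is $\Phi_S\cO_g$ twisted by a line bundle from $S$.

So $X^+$ represents $\cM$. The natural map from the moduli space to $Y$ sends $E$ to the support of $\bR f_*E$, and by Lemma \ref{Lem:exist} it is $f^+$. \qed

\begin{thebibliography}{BKR}

\bibitem[AC]{AC} D. Abramovich and J.-C. Chen, \emph{Flops, flips and perverse point sheaves on threefold stacks}, J. Algebra 290 (2005), 372--407. Numbering follows arXiv:math/0304354.

\bibitem[AC2]{AC2} D. Abramovich and J.-C. Chen, \emph{Computations with moduli of perverse point sheaves}, arXiv:math/0304353.

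\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[Be]{Be} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Br1]{Br1} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem[Br2]{Br} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002), 613--632.

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[Ch]{Chen} J.-C. Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. 61 (2002), 227--261.

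\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017), 2318--2367.

\bibitem[Kar]{Kar} J. Karmazyn, \emph{Quiver GIT for varieties with tilting bundles}, arXiv:1407.5005.

\bibitem[Kaw]{Ka} Y. Kawamata, \emph{Francia's flip and derived categories}, arXiv:math/0111041.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Se]{Se} E. Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. 304 (2011), 411--432.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004), 423--455.

\end{thebibliography}
\end{document}
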